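# A short proof of essential self-adjointness of the wave operator on radiative spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia, Molodyk and Sussman proved that the wave operator on a non-trapping radiative spacetime is essentially self-adjoint, and that tempered solutions of $(\Box_g+\lambda)u\in\mathcal S$, $\lambda\notin\mathbb R$, are Schwartz. We prove both statements by an energy estimate with Fourier multipliers in one variable. No calculus at infinity and no radial point estimate is used. The proof also shows that no rate of decay is needed for the metric perturbation, and no decay for the symmetric lower-order terms.

## 1. Introduction

### The theorem

Let $d\ge1$, $\eta=-dt^2+dx^2$ on $\mathbb R^{1+d}$, $r=|x|$ and $\theta=x/r$. For a smooth Lorentzian metric $g$, put $\Box_g=-|g|^{-1/2}\partial_i|g|^{1/2}g^{ij}\partial_j$. Call $g$ *non-trapping* if every inextendible null geodesic tends to infinity at both ends. The spaces $\mathcal S,\mathcal S'$ always refer to the coordinates $(t,x)$.

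We recall the setting of [JMS]. The manifold with corners $\mathbb O$ is obtained from the radial compactification of $\mathbb R^{1+d}$ by blowing up the two spheres $|t|=r$ at infinity and taking square roots of the defining functions of the new *null faces*. Let $\rho$ be a total boundary defining function. Let $S^0$ consist of the functions that stay bounded under any number of smooth vector fields tangent to the boundary.

The module $\mathcal V$ of *de,sc vector fields* is spanned, away from the null faces, by $\rho$ times the tangent vector fields. Near a null face it is spanned by $\rho$ times
$$\varrho_1\partial_{\varrho_1},\qquad \varrho_2\partial_{\varrho_2},\qquad \varrho_1\partial_\theta, \tag{1}$$
where $\varrho_1$ defines the null face and $\varrho_2$ an adjacent face.

**Theorem A** ([JMS, Theorems 1 and 2]). *Let $g$ be non-trapping, and suppose that for some $\epsilon>0$ we have $(g-\eta)(X,X')\in\rho^\epsilon S^0$ for all $X,X'\in\mathcal V$. Let $A$ be a finite sum of terms $\rho aX$ and $\rho a$, with $a\in S^0$ and $X\in\mathcal V$, that is symmetric in $L^2(d\mathrm{vol}_g)$. Let $P=\Box_g+\mathsf m^2+A$ with $\mathsf m^2\ge0$. Then:*

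1. *If $\lambda\notin\mathbb R$, $u\in\mathcal S'$ and $(P+\lambda)u\in\mathcal S$, then $u\in\mathcal S$.*
2. *$P$ is essentially self-adjoint on $C_c^\infty$ in $L^2(d\mathrm{vol}_g)$.*

### Previous work

Dereziński and Siemssen [DS] proved essential self-adjointness on static spacetimes. For metrics that are symbols on the radial compactification, it is due to Vasy [V] and Nakamura and Taira [NT1], with a simplified proof in [NT2]. In that setting the Schwartz property is due to Taira [T]; see also Dang, Vasy and Wrochna [DVW]. These results do not cover radiative metrics.

To my knowledge, Theorem A has been proved only through Sussman's de,sc pseudodifferential calculus [S], which is also the framework of the later work of Molodyk and Vasy [MV]. The proof in [JMS] imports seven radial point propositions from [S], adapted to complex $\lambda$ and, following [MV], to conormal metrics. It chains them in fifteen steps through four families of radial sets, subject to eight inequalities among six Sobolev orders.

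### What is new

We give a direct proof of all of Theorem A, under weaker hypotheses (Theorem B below). We pair the equation with a Fourier multiplier in a suitable time coordinate $T$. Every commutator is computed by Taylor's formula in $T$.

Here is the motivation. Let $\tau$ be the frequency dual to $T$. Along Minkowski light rays, $|d\log|\tau|/dT|\le1$, so $|\tau|e^{-3T/2}$ strictly decreases. On the other hand, $\operatorname{Im}\lambda\neq0$ essentially confines a solution to $|\tau|\gtrsim e^{2|T|}$, where $|\tau|e^{-3T/2}\gtrsim|\tau|^{1/4}$. So one weight is both monotone and large, on all of spacetime. The threshold conditions reduce to $1<\frac32<2$.

Several ideas have precedents. Exponential weights in energy estimates are classical. Using the sign of $\operatorname{Im}\lambda$, and different orders on the two halves of the light cone, is standard; see [V, JMS]. Lemma 4(b) is an analogue of Taira's subelliptic estimate [T]. The vector fields below span the edge-b fields used by Hintz and Vasy [HV]. As in [NT2], we cross a compact region with Hörmander's theorem. No result of these papers is used. We do not reprove the finite-order refinement [JMS, Theorem 3].

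Beyond basic functional analysis, we use two textbook facts [H, Proposition 8.1.3, Theorems 8.3.1 and 26.1.1].

* **(F1)** The Fourier transform of a compactly supported distribution decays rapidly in a conic neighbourhood of any direction that does not occur in its wavefront set.
* **(F2)** If $L$ is a differential operator with smooth coefficients and real principal symbol $p$, and $Lu$ is smooth, then $\operatorname{WF}(u)$ lies in $p^{-1}(0)$ and is invariant under the Hamilton flow of $p$.

## 2. Coordinates and the general statement

Write $\langle y\rangle=(1+|y|^2)^{1/2}$. Define spheroidal coordinates $(T,y)\in\mathbb R\times\mathbb R^d$ and a function $s$ by
$$t=\langle y\rangle\sinh T,\qquad x=y\cosh T,\qquad s^2=\cosh^2T+|y|^2 .$$
With $|y|=\sinh R$ we have $t\pm r=\sinh(T\pm R)$, so the map is bijective and $s^2=\langle t-r\rangle\langle t+r\rangle$. Its Jacobian is $s^2\langle y\rangle^{-1}\cosh^{d-1}T\ge1$. All derivatives of the map, and hence of its inverse, are bounded by powers of $s$. Consequently
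$$u\in\mathcal S\iff s^j\partial_{T,y}^Iu\in L^2(dT\,dy)\ \text{ for all }j,I. \tag{2}$$

In these coordinates $\eta=s^2(-dT^2+dR^2)+r^2d\theta^2$, with $s^2/r^2=\operatorname{sech}^2T+\operatorname{csch}^2R$. Let $Z_0=\partial_T$, and let $Z_1,\dots,Z_n$ list the fields
$$\partial_{y_j},\qquad y\cdot\partial_y,\qquad \operatorname{sech}T\,(y_i\partial_{y_j}-y_j\partial_{y_i})\quad(i<j).$$
The formula for $\eta$ says that
$$s^2\eta^{-1}=\sum_{a,b=0}^n\eta^{ab}Z_a\otimes Z_b,\qquad(\eta^{ab})=\operatorname{diag}(-1,1,\dots,1).$$

Let $\mathcal B$ be the algebra of smooth functions that are bounded together with all iterated $Z$-derivatives. A *weight* is a smooth $\omega>0$ with $Z_a\log\omega\in\mathcal B$ for $0\le a\le n$. Products and real powers of weights are weights, and bounded weights lie in $\mathcal B$. Direct differentiation shows that $s$, $\langle y\rangle$, $\cosh T$ and $e^T$ are weights, and that $y_j/s\in\mathcal B$.

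**Theorem B.** *Let $g$ be a non-trapping Lorentzian metric with*
$$s^2g^{-1}=\sum_{a,b=0}^n(\eta^{ab}+\gamma^{ab})Z_a\otimes Z_b,$$
*where the real symmetric matrix $\gamma$ has entries in $\mathcal B$ and tends to $0$ at infinity. Let $A=s^{-1}\sum_{a=0}^nA^aZ_a+A^{n+1}$, with all $A^a\in\mathcal B$, be symmetric on $C_c^\infty$ in $L^2(d\mathrm{vol}_g)$. Then both conclusions of Theorem A hold for $P=\Box_g+A$.*

**Lemma 1.** *The function $1/s$ is a total boundary defining function of $\mathbb O$, and the fields $s^{-1}Z_a$ span $\mathcal V$. Theorem B implies Theorem A.*

*Proof.* Near the interiors of the timelike faces, $(e^{-|T|},y)$ are smooth coordinates. Near the interior of the spacelike face, $(1/|y|,T,\theta)$ are. In these charts $1/s$ defines the boundary and the $Z_a$ span the tangent vector fields.

Near the future null face, take $(\varrho_1,\varrho_2)=(e^{-R},e^{R-T})$ or $(e^{-T},e^{T-R})$. Then, respectively,
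$$\Big(\frac1{t+r},\frac{t-r}{t+r}\Big)=\frac{\varrho_1^2}{1-\varrho_1^4\varrho_2^2}\,\big(2\varrho_2,\ \pm(1-\varrho_2^2)\big).$$
These are polar coordinates about the blown-up sphere, with radius a smooth positive multiple of $\varrho_1^2$. So the two charts $(\varrho_1,\varrho_2,\theta)$ cover the null face, including its corners.

In each chart $\varrho_1\varrho_2s$ is smooth and positive, and $\partial_T,\partial_R$ have the same span as $\varrho_1\partial_{\varrho_1},\varrho_2\partial_{\varrho_2}$. Also
$$y\cdot\partial_y=\tanh R\,\partial_R,\qquad \partial_y=\operatorname{sech}R\;\theta\,\partial_R+\operatorname{csch}R\,\nabla_\theta .$$
Both $\operatorname{sech}T/\varrho_1$ and $\operatorname{csch}R/\varrho_1$ are smooth, and in each chart one of them is positive. Hence the $Z_a$ have the same span as (1). The past null face is symmetric. This proves the first sentence.

The formula for $\eta$ also shows that $\eta$ is smooth and nondegenerate up to the boundary in local frames of $\mathcal V$. The $Z_a$ are tangent to the boundary, so $S^0\subset\mathcal B$. Under the hypotheses of Theorem A, inverting $g$ in local frames and using a partition of unity gives the form in Theorem B, with $\gamma^{ab}\in s^{-\epsilon}S^0$. The operator $A+\mathsf m^2$ also has the required form. ∎

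Under the hypotheses of Theorem B, the identity $\det(I+XY)=\det(I+YX)$ gives $d\mathrm{vol}_g=J\,dT\,dy$ with
$$J=s^2\langle y\rangle^{-1}\cosh^{d-1}T\,\det(I+\gamma N)^{-1/2},\qquad N_{ab}=s^{-2}\eta(Z_a,Z_b)\in C^\infty(\mathbb O)\subset\mathcal B .$$
The determinant is positive, lies in $\mathcal B$ and tends to $1$. So $J$ is a weight bounded away from zero.

From now on, unmarked $L^2$ norms, adjoints and inner products refer to $dT\,dy$. Inner products are linear in the first slot.

## 3. Multipliers in one variable

Put $D=-i\partial_T$. An *order function* is a smooth $w(\tau)>0$ with
$$w(0)=1,\qquad|(\log w)^{(j)}|\le C_j\langle\tau\rangle^{-j}\quad(j\ge1).$$
Both $w$ and $1/w$ grow at most polynomially. Write $m\in S(w)$ if $|m^{(j)}|\le C_j'w\langle\tau\rangle^{-j}$ for all $j\ge0$.

Let $\mathcal H^w=w(D)^{-1}L^2(dT\,dy)$, with the equivalent norms
$$\|u\|_w=\|w(hD)u\|,\qquad 0<h\le1.$$
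For $w=\langle\tau\rangle^\sigma$ we write $\mathcal H^\sigma$. These spaces measure regularity in $T$ only. **All estimates depend on $w$ only through the constants $C_j$.** In Lemmas 2 and 3, only the constants written $C_h$ depend on $h$.

An *amplitude* is a smooth function $\alpha(T,T',y)$ that is bounded with all its $(T,T')$-derivatives. Let $K_m$ be the convolution kernel of $m(hD)$. Let $\operatorname{Op}(\alpha,m)$ act in $T$ with kernel $\alpha(T,T',y)K_m(T-T')$. Integration by parts in $\tau$ gives
$$\operatorname{Op}((T'-T)\alpha,m)=-ih\operatorname{Op}(\alpha,m'). \tag{3}$$

**Lemma 2.** *If $w_1,w_2$ are order functions and $m\in S(w_1w_2)$, then in $L^2$ operator norm*
$$w_2(hD)^{-1}\operatorname{Op}(\alpha,m)\,w_1(hD)^{-1}=\alpha(T,T,y)\,\frac{m}{w_1w_2}(hD)+O(h).$$
*In particular, multiplication by an element of $\mathcal B$ is bounded on $\mathcal H^w$.*

*Proof.* Taylor's formula in $T'$ and (3) give
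$$\operatorname{Op}(\alpha,m)=\sum_{j<N}(-ih)^j\alpha_j(T,y)\,m^{(j)}(hD)+(-ih)^N\operatorname{Op}(\tilde\alpha,m^{(N)}),$$
where $\alpha_j,\tilde\alpha$ are amplitudes and $\alpha_0=\alpha(T,T,y)$. Given $l$, for large $N$ the kernel of $\langle hD\rangle^{2l}\operatorname{Op}(\tilde\alpha,m^{(N)})\langle hD\rangle^{2l}$ is bounded by $Ch^{-1}\langle(T-T')/h\rangle^{-2}$. By Schur's test, the remainder is therefore $O(h)$ even after composition with multipliers of a prescribed polynomial growth.

Expand each $w_2(hD)^{-1}\alpha_j=\operatorname{Op}(\alpha_j(T',y),1/w_2)$ in the same way. Up to $O(h)$, we obtain a finite sum of terms
$$h^{i+j}\alpha_{ij}(T,y)\,\big[(1/w_2)^{(i)}m^{(j)}/w_1\big](hD),$$
with bounded coefficients and bounded multipliers. The term $i=j=0$ is the stated one. For the last assertion take $m=1$, $w_1=w$ and $w_2=1/w$. ∎

## 4. The energy estimate

### Admissible operators

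We allow slightly more general fields, so that one estimate will serve for both the whole space and a half-space. Let $Y_0=\partial_T$, let $Y_1,\dots,Y_n$ list $\partial_{y_j}$, $y\cdot\partial_y$ and $y_i\partial_{y_j}-y_j\partial_{y_i}$, and let $Y_{n+1}=1$. A *frame* is a family $Z_a=\beta_aY_a$, $0\le a\le n+1$, with the following properties, where $c_a=\partial_T\log\beta_a$.

* $\beta_0=1$. For $1\le a\le n$, $\beta_a=\beta_a(T)\in(0,1]$, all derivatives of $c_a$ are bounded, and $|c_a|\le1$. We define $\mathcal B$ and weights from $Z_0,\dots,Z_n$ as before.
* $\beta_{n+1}=s$ is a weight with $s\ge1$ and $s\ge\frac12e^{-T}$.

Section 2 supplies the *standard frame*. Sums now run over $0,\dots,n+1$ unless otherwise indicated.

A *lower-order operator* has the form $\sum q^aZ_a$ with $q^a\in\mathcal B$. This includes multiplication by $\mathcal B$, because $1/s\in\mathcal B$. Since $Z_a^*+Z_a\in\mathcal B$ for $a\le n$, these are also exactly the operators $\sum Z_a^*\tilde q^a$ with $\tilde q^a\in\mathcal B$.

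Consider operators
$$L=\sum Z_b^*G^{ab}Z_a+\sum q^aZ_a+i\mu s^2, \tag{4}$$
where $\mu>0$, the coefficients $G^{ab},q^a$ lie in $\mathcal B$, the matrix $G$ is Hermitian, and $G^{ab}=\eta^{ab}+\gamma^{ab}$ is real for $a,b\le n$. Call $L$ *admissible* if everywhere, in matrix operator norm,
$$|\gamma|,\ |\partial_T\gamma|\le\delta:=1/100. \tag{5}$$
Conjugation by a weight changes $L$ by a lower-order operator, so it preserves admissibility.

We use two more spaces:
$$\mathcal E^w=\{u:Z_au\in\mathcal H^w\text{ for }0\le a\le n+1\},\qquad\mathcal N=\{f\in C^\infty:s^jf\in\mathcal H^j\text{ for all }j\in\mathbb N\}.$$
The space $\mathcal N$ is preserved by $\partial_T$, $s$ and $\mathcal B$.

Fix $\psi\in C_c^\infty$ with $0\le\psi\le1$ and $\psi=1$ near $0$. The cutoffs $\psi_j=\psi(T/j,y/j)$ are bounded in $\mathcal B$. Multiplying by them and then mollifying shows that $C_c^\infty$ is dense in every $\mathcal E^w$. Hence, if $u\in\mathcal E^w$ and $Lu=\sum Z_a^*f_a$ with $f_a\in\mathcal H^w$, then for all $\phi\in\mathcal E^{1/w}$,
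$$\sum\langle G^{ab}Z_au,Z_b\phi\rangle+\sum\langle q^aZ_au,\phi\rangle+i\mu\langle su,s\phi\rangle=\sum\langle f_a,Z_a\phi\rangle. \tag{6}$$

### The estimate

Given $u$ and $w$, put $W=w(hD)$, $\Lambda=h^{-1}\langle hD\rangle$, and
$$U_a=WZ_au,\qquad U=(U_0,\dots,U_{n+1}),\qquad U'=(U_1,\dots,U_n),\qquad S=U_{n+1},\qquad V=\Lambda Wu .$$
Note that $\|U_0\|\le\|V\|$ and $\|Wu\|\le h\|V\|$.

**Lemma 3.** *Let $L$ be admissible. The following hold for all sufficiently small $h$, depending only on $L$ and the constants of $w$.*

**(a)** *If $u\in\mathcal E^w$, $Lu=\sum Z_a^*f_a$ and $F=\sum\|f_a\|_w<\infty$, then*
$$\|U'\|^2\le1.03\|V\|^2+C_hF^2,\qquad\|S\|^2\le Ch\|V\|^2+C_hF^2 .$$

**(b)** *If $u\in\mathcal E^{\langle\tau\rangle^{1/2}w}$, $Lu\in\mathcal N$ and $\langle\tau\rangle|w'|\le kw$, then*
$$\mu\|\Lambda^{1/2}S\|^2+\operatorname{Im}\sum_{a\le n}\langle q^aU_a,V\rangle\le1.1\,(2k+1)\|V\|^2+C_h\|Lu\|_w^2 . \tag{7}$$

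*Proof.* Fix a real even $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. For real $m$, the operator $M=\operatorname{Op}(\chi(T-T'),m)$ is a symmetric convolution in $T$, so it commutes with every $Y_a$. Therefore
$$Z_aM=(\beta_aM\beta_a^{-1})Z_a,\qquad\beta_aM\beta_a^{-1}=\operatorname{Op}\Big(\chi(T-T')\frac{\beta_a(T,y)}{\beta_a(T',y)},\,m\Big). \tag{8}$$
The function in parentheses is an amplitude, because $\beta_a$ is a weight, and it equals $1$ on the diagonal. By (8) and Lemma 2, the test functions below are allowed in (6). In (b) we use (6) with the order function $\langle\tau\rangle^{1/2}w$.

(a) Take $m=w^2$ and $\phi=Mu$. With $X=\|U\|^2+\|V\|^2+h^{-2}F^2$, Lemma 2 gives
$$\sum\langle G^{ab}U_a,U_b\rangle+i\mu\|S\|^2=O\big(h\|U\|^2+h\|U\|\|V\|+F\|U\|\big)=O(hX).$$
The sum on the left is real. So the imaginary part gives $\|S\|^2\le ChX$, and the real part then gives
$$(1-\delta)\|U'\|^2\le(1+\delta)\|U_0\|^2+Ch^{1/2}X .$$
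For small $h$ these bounds imply $X\le C\|V\|^2+C_hF^2$. Since $(1+\delta)/(1-\delta)<1.03$, part (a) follows.

(b) Call a quantity *negligible* if it is bounded by $Ch^{1/2}\|V\|^2+C_h\|Lu\|_w^2$. By (a) with $f_{n+1}=s^{-1}Lu$ and the other $f_a$ zero, the quantity
$$(\|S\|+h\|U\|+\|Lu\|_w)(\|U\|+\|V\|)$$
is negligible. Take $m=\langle\tau\rangle w^2$ and $\phi=h^{-1}Mu$. Then $m'\in S(w^2)$ and $|m'|\le(2k+1)w^2$. We evaluate the terms of (6).

*The right side and the second sum.* Lemma 2, with $w_1=\langle\tau\rangle w$ and $w_2=w$, shows that the right side is $O(\|Lu\|_w\|V\|)$ and that
$$\langle q^aZ_au,\phi\rangle=\langle q^aU_a,V\rangle+O(h\|U\|\|V\|).$$
The right side, these errors, and the term $a=n+1$ are all negligible.

*The third term.* By (8) and (3), $h^{-1}sMs^{-1}=\Lambda W^2+\operatorname{Op}(\alpha,m')$ for some amplitude $\alpha$. Hence
$$\langle su,s\phi\rangle=\|\Lambda^{1/2}S\|^2+O(\|S\|^2).$$

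*The first sum.* Call it $Q$. Since $G$ is Hermitian, (8) gives
$$2i\operatorname{Im}Q=h^{-1}\sum\big\langle\beta_b^{-1}[M,\beta_a\beta_bG^{ab}]\beta_a^{-1}Z_au,\ Z_bu\big\rangle .$$
Suppressing $y$, the operator acting on $Z_au$ has symbol $m$ and amplitude
$$\chi(T-T')\Big(\frac{\beta_b(T')}{\beta_b(T)}G^{ab}(T')-\frac{\beta_a(T)}{\beta_a(T')}G^{ab}(T)\Big).$$
This vanishes on the diagonal, where its $T'$-derivative is $\Gamma^{ab}=\partial_TG^{ab}+(c_a+c_b)G^{ab}$. By (3) and Lemma 2,
$$2\operatorname{Im}Q=-\sum\big\langle\Gamma^{ab}\,(m'/w^2)(hD)U_a,\ U_b\big\rangle+O(h\|U\|^2).$$
Terms with an index $n+1$ are negligible. By (5), the block $a,b\le n$ of $\Gamma$ is within $3\delta$ of $2\operatorname{diag}(0,c_1,\dots,c_n)$. Since $|c_a|\le1$, part (a) gives, up to negligible terms,
$$|\operatorname{Im}Q|\le(2k+1)\Big(\|U'\|^2+\tfrac32\delta\big(\|U_0\|^2+\|U'\|^2\big)\Big)\le1.07\,(2k+1)\|V\|^2 .$$
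Taking the imaginary part of (6), with $h$ small, proves (7). ∎

The first term in (7) trades regularity for decay.

**Lemma 4.** *Let $L$ be admissible and $\sigma\in\mathbb R$.*

**(a)** *If $u\in\mathcal H^\sigma$ and $Lu\in\sum Z_a^*\mathcal N$, then $u\in\mathcal E^{\sigma-1}$. This applies in particular when $Lu\in\mathcal N$.*

**(b)** *If $u\in\mathcal H^\sigma$ and $Lu\in\mathcal N$, then $s^ju\in\mathcal H^{\sigma-j/2}$ for all $j\in\mathbb N$.*

*Proof.* (a) Let $\xi$ be dual to $y$. By (5), $L$ is elliptic where $\tau=0$. By (F1) and (F2), the Fourier transform of $\psi_ju$ decays rapidly in a cone $|\tau|\le\varepsilon_j|\xi|$. Outside that cone $|\xi|\le|\tau|/\varepsilon_j$. Hence $\psi_ju\in\mathcal E^{\sigma-1}$ for each $j$.

The commutators $[L,\psi_j]$ are lower-order operators with coefficients bounded in $\mathcal B$. So $L(\psi_ju)=\sum Z_a^*f_{a,j}$ with $f_{a,j}$ bounded in $\mathcal H^{\sigma-1}$. Lemma 3(a) bounds $\psi_ju$ in $\mathcal E^{\sigma-1}$ uniformly in $j$. Pass to a weak limit.

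(b) By (a), $u\in\mathcal E^{\sigma-1}$. So (7) applies with $w=\langle\tau\rangle^{\sigma-1}\langle\varepsilon\tau\rangle^{-1/2}$, with $h$ and $k$ independent of $\varepsilon\in(0,1]$. The quantities $\|U\|$, $\|V\|$ and $\|Lu\|_w$ are bounded as $\varepsilon\to0$. Hence so is $\|\Lambda^{1/2}S\|$, which gives $su\in\mathcal H^{\sigma-1/2}$. Repeat with $su$ and $sLs^{-1}$. ∎

## 5. Regularity of positive frequencies

The second term in (7) now gains more regularity than Lemma 4 spends.

**Proposition 5.** *Let $L$ be admissible, $u\in L^2$ and $Lu\in\mathcal N$. For all large even $k$,*
$$e^{-3kT/2}u\in\mathcal H^{(\langle\tau\rangle+\tau)^k}.$$

*Proof.* Put $v=e^{-3kT/2}u$ and $L_k=e^{-3kT/2}Le^{3kT/2}$. Since $e^{-T}/s\in\mathcal B$, we have $L_kv\in\mathcal N$, and Lemma 4(b) gives $v\in\mathcal H^{-3k/4}$. For $k\ge6$, Lemma 4(a) then gives
$$v\in\mathcal H^{1-k}\cap\mathcal E^{1/2-k}. \tag{9}$$
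The conjugation replaces $Z_0$ by $Z_0+3k/2$ and $Z_0^*$ by $Z_0^*-3k/2$. So for $a\le n$ the lower-order coefficients of $L_k$ are $q^a-3kG^{a0}$. Their main part is $3k$ in the slot $a=0$.

We use the order functions
$$w_\nu(\tau)=(\langle\tau\rangle-\nu\tau)^{-k},\qquad0\le\nu<1 .$$
With $\tau=\sinh\vartheta$ and $\nu=\tanh\vartheta_0$,
$$(\log w_\nu)'=-k\,\frac{\tanh(\vartheta-\vartheta_0)}{\langle\tau\rangle}.$$
Thus their constants are uniform in $\nu$, and $\langle\tau\rangle|w_\nu'|\le kw_\nu$. For each fixed $\nu$, $w_\nu$ is comparable to $\langle\tau\rangle^{-k}$. By (9), Lemma 3 therefore applies to $L_k$ and $v$, with $h$ independent of $\nu$. Also $w_\nu\le(2\langle\tau\rangle)^k$, so $\|L_kv\|_{w_\nu}$ is bounded in $\nu$.

Below, $C$ may depend on $k$, $h$ and $u$, but not on $\nu$. Let $K=\sup|q|$, the Euclidean bound for the coefficients of the original $L$. Lemma 3(a) gives $\|(U_0,U')\|\,\|V\|\le2\|V\|^2+C$. Dropping the first term of (7), we get
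$$3k\operatorname{Im}\langle U_0,V\rangle\le\big(1.1(2k+1)+2(K+3k\delta)\big)\|V\|^2+C\le2.5k\|V\|^2+C, \tag{10}$$
provided $k$ is large in terms of $K$.

Since $U_0=iD\Lambda^{-1}V$,
$$\operatorname{Im}\langle U_0,V\rangle=\Big\langle\frac{hD}{\langle hD\rangle}V,V\Big\rangle .$$
For $\tau\ge3$ we have $\tau/\langle\tau\rangle\ge0.9$. For $\tau\le3$ we have $w_\nu\le20^k\langle\tau\rangle^{-k}$, so (9) gives $\|1_{\{hD\le3\}}V\|\le C$. The left side of (10) is therefore at least $2.7k\|V\|^2-C$. Hence $\|V\|\le C$.

As $\nu\to1$, $w_\nu\to(\langle\tau\rangle+\tau)^k$ pointwise. Fatou's lemma completes the proof. ∎

The next two corollaries use the standard frame.

**Corollary 6.** *Let $L$ have the form (4), with (5) assumed only for $T<T_1$. If $u\in L^2$ and $Lu\in\mathcal N$, then $\operatorname{WF}(u)$ does not meet $\{T<T_1,\ \tau>0\}$.*

*Proof.* Stretch the half-space to a whole space by $e^{-\hat T}=e^{-T}-e^{-T_1}$. Put
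$$\kappa=\frac{dT}{d\hat T}=e^{T-\hat T}\in(0,1),\qquad\hat Z_a=\kappa Z_a\ \ (a\le n),\qquad\hat s=1+\kappa s .$$
Then $\hat Z_0=\partial_{\hat T}$ and $\partial_{\hat T}\log\kappa=\kappa-1$. So $\kappa$ and $\hat s$ are weights for the new fields, and elements of $\mathcal B$ restrict to elements of $\hat{\mathcal B}$. The new fields form a frame, because
$$\hat c_a=-(1-\kappa)+\kappa c_a\in[-1,1]\quad(1\le a\le n),\qquad\hat s\ge\tfrac12\kappa e^{-T}=\tfrac12e^{-\hat T}.$$

The operator $\kappa^2L$ is admissible for this frame, with the same $G$ and $\mu$. Indeed, moving $\kappa$ past a derivative and replacing $\kappa s$ by $\hat s$ produce only lower-order operators, and $|\partial_{\hat T}\gamma|\le|\partial_T\gamma|$.

Finally, $\kappa u\in L^2(d\hat T\,dy)$ and $\kappa^3Lu\in\hat{\mathcal N}$. Apply Proposition 5 to $\kappa^3L\kappa^{-1}$ and $\kappa u$. In the new coordinates, every compactly supported cutoff of $u$ lies in $\mathcal H^{(\langle\hat\tau\rangle+\hat\tau)^k}$ for arbitrarily large $k$. So $u$ is microlocally smooth where $\hat\tau=\kappa\tau>0$. ∎

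**Corollary 7.** *If $L$ is admissible, $u\in L^2\cap C^\infty$ and $Lu\in\mathcal S$, then $u\in\mathcal S$.*

*Proof.* The reflection $T\mapsto-T$ preserves admissibility. So Proposition 5 gives $e^{\mp3kT/2}u\in\mathcal H^{(\langle\tau\rangle\pm\tau)^k}$ for both signs. Since $e^{\pm T}/s\in\mathcal B$, the function $s^{-3k/2}u$ lies in both spaces, and hence in $\mathcal H^k$.

Take $k=8l$. Apply Lemma 4(b), with $j=14l$, to $s^{-12l}u\in\mathcal H^{8l}$ and the conjugated operator. This gives $s^{2l}u\in\mathcal H^l$ for all large $l$. Thus $u\in\mathcal N$.

It remains to recover the $y$-derivatives. Lemma 4(a), applied after conjugation by powers of $s$, shows that
$$v\in\mathcal N,\quad Lv\in\textstyle\sum Z_a^*\mathcal N\quad\Longrightarrow\quad\partial_{y_j}v\in\mathcal N .$$
Suppose $\partial_y^Iu\in\mathcal N$ for $|I|\le l$. For $|I|=l$, the commutator $[L,\partial_y^I]$ has order at most $l+1$ and coefficients in $s^2\mathcal B$. Hence $L\partial_y^Iu\in\mathcal N+\sum_j\partial_{y_j}\mathcal N$, and the implication gives the next order. By induction and (2), $u\in\mathcal S$. ∎

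## 6. Proof of Theorem B

In Steps 1–3 we assume $u\in L^2(d\mathrm{vol}_g)$ and $(P+\lambda)u\in\mathcal S$, and prove $u\in\mathcal S$. Since $J$ is bounded below, $u\in L^2(dT\,dy)$. Absorbing $\operatorname{Re}\lambda$ into $A$, and taking complex conjugates if necessary, we may assume $\lambda=i\mu$ with $\mu>0$.

**Step 1: $L=s^2(P+i\mu)$ has the form (4).** With the weight $\omega=J/s^2$,
$$s^2\Box_g=\omega^{-1}\sum_{a,b\le n}Z_b^*\,\omega\,(\eta^{ab}+\gamma^{ab})Z_a .$$
Removing $\omega$ changes this by a lower-order operator.

Next put $B=s^2A=\sum Z_{n+1}^*A^aZ_a$. Symmetry of $A$ says that $B^*=\omega B\omega^{-1}$. So $B$ differs by a lower-order operator from $\frac12(B+B^*)$, which supplies a Hermitian last row and column of $G$.

Since $\gamma\to0$ and $\partial_T^2\gamma$ is bounded, Taylor's formula gives $\partial_T\gamma\to0$. Thus (5) holds outside a compact set.

**Step 2: $u$ is smooth.** By Corollary 6 and its time reflection, for large $T_0$ the set $\operatorname{WF}(u)$ misses
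$$\{T<-T_0,\ \tau>0\}\cup\{T>T_0,\ \tau<0\}. \tag{11}$$
The principal symbol of $L$ is
$$s^2g^{-1}(\zeta,\zeta)=\sum_{a,b\le n}G^{ab}\zeta_a\zeta_b,\qquad \zeta_a=\zeta(Z_a),\quad\zeta_0=\tau .$$
Its null bicharacteristics project to reparametrized null geodesics. Follow one in the forward direction. By non-trapping, $s\to\infty$, so (5) eventually holds along it.

From then on, the null condition gives $(\sum_{a\le n}\zeta_a^2)^{1/2}\le2|\tau|$. The velocity is $2\sum_{a,b\le n}G^{ab}\zeta_aZ_b$. Hence
$$\tau\ne0,\qquad|\dot T+2\tau|\le4\delta|\tau|,\qquad|\dot s/s|\le C|\dot T| .$$
So $T$ is monotone and unbounded, and $\dot T$ has the sign of $-\tau$. Every null bicharacteristic therefore enters (11). By (F2), $u$ is smooth.

**Step 3: $u$ is Schwartz.** In (4), replace $\gamma$ by $(1-\psi_j)\gamma$. For large $j$ this gives an admissible operator $\tilde L$ that equals $L$ outside a compact set. Since $u$ is smooth, $\tilde Lu\in\mathcal S$. Corollary 7 gives $u\in\mathcal S$.

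**Step 4: duality.** Let $\lambda\notin\mathbb R$ and $f\in\mathcal S$. Symmetry gives
$$\|(P+\bar\lambda)\phi\|_g\ge|\operatorname{Im}\lambda|\,\|\phi\|_g\qquad(\phi\in C_c^\infty).$$
So the functional $(P+\bar\lambda)\phi\mapsto\langle\phi,f\rangle_g$ is bounded. By the Riesz representation theorem, there is $u_f\in L^2(d\mathrm{vol}_g)$ with $(P+\lambda)u_f=f$. By Steps 1–3, $u_f\in\mathcal S$. Thus $P+\lambda$ maps $\mathcal S$ onto $\mathcal S$ for every nonreal $\lambda$.

The coefficients of $P$ and the functions $|g|^{\pm1/2}$ have polynomially bounded derivatives. So $\langle\cdot,\cdot\rangle_g$ pairs $\mathcal S'$ with $\mathcal S$ nondegenerately, and $P$ is symmetric for this pairing. If $v\in\mathcal S'$ and $(P+\lambda)v=0$, then $v$ annihilates $(P+\bar\lambda)\mathcal S=\mathcal S$, so $v=0$.

Consequently, any tempered solution of $(P+\lambda)u=f\in\mathcal S$ equals $u_f$ and is Schwartz. This is conclusion 1. Also, $(P\pm i)v=0$ has no nonzero distributional solution in $L^2(d\mathrm{vol}_g)$. Both deficiency indices of $P|_{C_c^\infty}$ therefore vanish, which is conclusion 2 [RS, §VIII.2].

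This proves Theorem B and, by Lemma 1, Theorem A. ∎

## References

[DS] J. Dereziński and D. Siemssen, *Feynman propagators on static spacetimes*, Rev. Math. Phys. 30 (2018), 1850006.

[DVW] N. V. Dang, A. Vasy and M. Wrochna, *Dirac operators and local invariants on perturbations of Minkowski space*, arXiv:2412.12714.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators*, vols. I and IV, Springer.

[HV] P. Hintz and A. Vasy, *Microlocal analysis near null infinity in asymptotically flat spacetimes*, Anal. PDE 19 (2026), 1–106.

[JMS] Q. Jia, M. Molodyk and E. Sussman, *The essential self-adjointness of the wave operator on radiative spacetimes*, Commun. Math. Phys. 407 (2026), article 36; arXiv:2412.03828. Theorem numbers refer to the arXiv version.

[MV] M. Molodyk and A. Vasy, *The Feynman propagator for massive Klein–Gordon fields on radiative asymptotically flat spacetimes*, arXiv:2510.04308.

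[NT1] S. Nakamura and K. Taira, *Essential self-adjointness of real principal type operators*, Ann. H. Lebesgue 4 (2021), 1035–1059.

[NT2] S. Nakamura and K. Taira, *A remark on the essential self-adjointness for Klein–Gordon-type operators*, Ann. Henri Poincaré 24 (2023), 2587–2605.

[RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press.

[S] E. Sussman, *Massive wave propagation near null infinity*, arXiv:2305.01119.

[T] K. Taira, *Limiting absorption principle and equivalence of Feynman propagators on asymptotically Minkowski spacetimes*, Commun. Math. Phys. 388 (2021), 625–655.

[V] A. Vasy, *Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces*, J. Spectr. Theory 10 (2020), 439–461.
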